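\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\Hm}{\mathcal H}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\title{Invariant tori of rough integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J35, 37C10, 35Q31, 46E35}
\keywords{Liouville--Arnold theorem, Sobolev first integrals, Regular Lagrangian Flows, steady Euler flows}

\begin{document}

\begin{abstract}
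Let $H$ be a proper $C^{1,1}$ Hamiltonian with $n$ degrees of freedom and $n$ Poisson commuting first integrals of class $W^{1,2}$. We prove that, where the integrals are independent, almost every ergodic component is a linear flow on a Sobolev torus of dimension at most $n$. The integrals need not generate flows, and their level sets need not be manifolds. If $H$ and the integrals are Lipschitz and of class $W^{2,p}$, the same conclusion holds for the Regular Lagrangian Flow when $p\ge2$, and it fails when $p<2$. We also prove Arnold's structure theorem for three-dimensional steady Euler flows with bounded vorticity: almost every point at which velocity and vorticity are not parallel lies on an embedded invariant torus, on which both fields are linear.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a symplectic manifold of dimension $2n$, let $H:M\to\R$ be proper, and suppose that $F=(F_1,\dots,F_n)$ satisfies
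\begin{equation}\label{eq:inv}
\{H,F_i\}=0,\qquad \{F_i,F_j\}=0,\qquad i,j=1,\dots,n.
\end{equation}
We write $X_{F_i}$ for the Hamiltonian vector field of $F_i$, and $R$ for the set where $dF_1,\dots,dF_n$ are linearly independent. For $C^2$ functions, \eqref{eq:inv} gives $[X_{F_i},X_{F_j}]=0$. The flows then commute, and they turn every compact connected regular level of $F$ into a torus on which the motion is linear. This is the dynamical content of the Liouville--Arnold theorem \cite{ArnoldBook}. The brackets in \eqref{eq:inv} are locally integrable as soon as $F\in W^{1,2}_{loc}$, and our purpose is to describe the motion at this regularity.

The classical proof needs flows for the fields $X_{F_i}$, commutation of these flows, and a regular level. None of the three is available here. The fields are only square integrable, and Sard's theorem requires about $n+1$ derivatives of $F$. The following is known below $C^2$.
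\begin{enumerate}
\item Vector fields with vanishing Lie bracket have commuting flows when they are Lipschitz \cite{RS}. For the Regular Lagrangian Flows of \cite{DL}, Colombo and Tione \cite{CT} reduced commutation to the differentiability of one flow along the other field.
\item Bianchini and Talamini \cite{BT} proved commutation for bounded $W^{1,p}$ fields with bounded divergence when $p\geq2$, and disproved it when $p<2$. In our setting, these results and those in (1) need two derivatives of $F$.
\item Arnaud and Xue \cite{AX} asked whether the dynamics can be described when the integrals are not $C^2$. They assume that a $C^2$ Hamiltonian has a $C^1$ or Lipschitz foliation by invariant Lagrangian tori. They linearize the flow on the tori with rationally independent rotation vector, and on all tori under a convexity condition. For $C^1$ foliations and convex $H$ they also obtain continuous action-angle coordinates.
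\end{enumerate}

We assume neither a foliation nor a single invariant torus. To state the result, embed $M$ in some $\R^D$ and put $\T^r=\R^r/\mathbb Z^r$. Given a volume preserving action $(\Phi^t)_{t\in\R^l}$, let $\kappa_x$ be the ergodic component of $x$, that is, the limit of the time averages of $\delta_{\Phi^t(x)}$. We call $\kappa_x$ a \emph{quasi-periodic torus} of dimension $r\ge0$ if there are a Borel map $\Theta:\T^r\to M$, injective outside a null set, and a linear map $A:\R^l\to\R^r$ with dense image in $\T^r$, such that
\begin{equation}\label{eq:QP}
\Theta_\sharp \dif\theta=\kappa_x,\qquad \Phi^t(\Theta(\theta))=\Theta(\theta+At)\quad\text{for every $t$ and a.e. $\theta$}.
\end{equation}

\begin{thm}\label{thm:main}
Let $H$ be proper and let $F\in W^{1,2}_{loc}(M;\R^n)$ satisfy \eqref{eq:inv} almost everywhere.
\begin{enumerate}
\item[(i)] Suppose that $H\in C^{1,1}_{loc}$. Then for a.e. $x\in R$ the ergodic component of $x$ under the flow of $H$ is a quasi-periodic torus of dimension $r\le n$. Moreover $\Theta\in W^{1,2}(\T^r)$, and there are real constants $b_{ai}$ such that
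\begin{equation}\label{eq:tangent}
\partial_{\theta_a}\Theta=\sum_{i=1}^n b_{ai}\,X_{F_i}\circ\Theta,\qquad a=1,\dots,r.
\end{equation}
If also $F\in W^{1,q}_{loc}$ with $q>n-1$, then $\Theta$ is a homeomorphism onto the orbit closure of $x$. If $F$ is locally Lipschitz, then $\Theta$ is Lipschitz.

\item[(ii)] Suppose that $M=\R^{2n}$, $H=F_1$ and $F\in W^{2,p}_{loc}\cap W^{1,\infty}_{loc}$ with $p\ge2$. Then for a.e. $x\in R$ the ergodic component of $x$ under the Regular Lagrangian Flow of $X_H$ is a quasi-periodic torus of dimension at most $n$. Under the joint flow of $X_{F_1},\dots,X_{F_n}$ it is a quasi-periodic torus of dimension $n$. In both cases $\Theta$ is Lipschitz.

\item[(iii)] For $n\ge2$ and $1\le p<2$, the first conclusion of {\rm(ii)} can fail at almost every point of a nonempty open subset of $R$.
\end{enumerate}
\end{thm}

By \eqref{eq:tangent} the tori are isotropic. For $n=2$ the condition $q>n-1$ is automatic, so a single extra integral in $W^{1,2}$ produces embedded tori. The theorem concerns almost every orbit. We do not claim any regularity transverse to the tori, and we do not know whether $\Theta$ must be continuous when $q\le n-1$.

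\subsection{Lie differentiability and compactness}
The proof of (i) never integrates the fields $Y_i=X_{F_i}$. It starts from the Lie differentiability of the flow, in the sense of \cite{CT}:
\begin{equation}\label{eq:formal}
\partial_{Y_i}\Phi^t=Y_i\circ\Phi^t .
\end{equation}
The $L^1$ norm of the right hand side does not depend on $t$. Thus the maps $\Phi^t$ are bounded, uniformly in time, in a Sobolev space on almost every level of $F$. For a Lipschitz foliation this is the equi-Lipschitz bound used in \cite{AX}.

Our levels are only rectifiable, and we have no Poincar\'e inequality on them. An infinitesimal version of it does hold, by the singular integral argument of Allard \cite{Allard} and De Philippis and Rindler \cite{DR}, and it is enough to make $\{\Phi^t\}$ precompact. Hence the spectrum is discrete, and each ergodic component is a translation on a compact abelian group.

Such a group could be a solenoid, or have infinite dimension. To exclude this, we prove that the eigenfunctions obtained by averaging the coordinates are approximately differentiable along the levels, and that finitely many of them have a differential of full rank. This step is modelled on the construction of charts by averaging over a compact group of diffeomorphisms \cite{BM}. The argument does not use the symplectic form; see Theorem \ref{thm:general}.

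\subsection{Steady Euler flows}
A steady ideal fluid in three dimensions satisfies
\begin{equation}\label{eq:euler}
u\times\omega=\nabla B,\qquad \omega=\curl u,\qquad \dv u=0,
\end{equation}
where $B$ is the Bernoulli function. The same system describes magnetohydrostatic equilibria, with current density $\omega$ and pressure $-B$. Since $[u,\omega]=0$, compact regular levels of $B$ consist of invariant tori when $u$ is smooth. This is Arnold's structure theorem \cite{Arnold66}. If $\omega$ is only bounded, then $B$ is only Lipschitz and $u$ need not be Lipschitz. The tori exist nevertheless.

\begin{thm}\label{thm:euler}
Let $U$ be an open subset of $\R^3$ or of $\T^3$, and let $u\in L^2_{loc}(U)$ solve \eqref{eq:euler} with $\omega\in L^\infty_{loc}(U)$. Suppose that $B^{-1}([c_0,c_1])$ is compact. Then, for a.e. $x$ such that $c_0<B(x)<c_1$ and $u(x)\times\omega(x)\ne0$, there are a lattice $L\subset\R^2$ and an injective Lipschitz map $\Psi:\R^2/L\to\{B=B(x)\}$ with
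\[
\Psi(0)=x,\qquad \partial_t\Psi=u\circ\Psi\ne0\quad\text{everywhere},\qquad \partial_s\Psi=\omega\circ\Psi\quad\text{a.e.}
\]
In particular, the streamlines on this torus are either all closed or all dense in it.
\end{thm}

Here any Borel representative of $\omega$ may be fixed in advance. The compactness assumption always holds on $\T^3$. It also holds in a bounded domain if $B$ has a constant boundary value outside $[c_0,c_1]$. The proof again starts from \eqref{eq:formal}. Only one rough field is involved now, and the planar level set theory of Alberti, Bianchini and Crippa \cite{ABC} yields the whole torus, even when the streamlines are closed.

\subsection{Below the exponent $2$}
For (iii) we use the angle doubling map of \cite{BT}, which goes back to Nelson \cite{Nelson}. We let it branch along a symplectic plane of $\R^4$, so that it preserves Poisson brackets, and we pull back two harmonic oscillators. The plane meets an open family of Liouville tori in two points each, and the preimages of these tori have genus two. Invariant surfaces of higher genus are familiar from polygonal billiards \cite{RB}. Here they occur without walls, for a locally bounded Sobolev Hamiltonian field.

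\section*{AI use}
The results, the proofs and the text of this paper were produced by an AI system.

\section{Compactness on a leaf}

\subsection{Derivatives along divergence free fields}\label{sec:W}
Let $\mu$ be a finite measure on a compact set $K\subset\R^D$, and let $Y_1,\dots,Y_k\in L^1(\mu;\R^D)$ satisfy $\dv(Y_i\mu)=0$. A function $f\in L^\infty(\mu)$ belongs to $\W(\mu)$ if there are uniformly bounded $f_j\in C^\infty(\R^D)$ such that $f_j\to f$ in $L^1(\mu)$ and each sequence $Y_i\cdot\nabla f_j$ converges in $L^1(\mu)$. We denote the limit by $\partial_{Y_i}f$. It depends only on $f$, because
\begin{equation}\label{eq:weak}
\dv(fY_i\,\mu)=(\partial_{Y_i}f)\,\mu .
\end{equation}
We write $|\partial_Yf|=\sum_i|\partial_{Y_i}f|$, and we treat complex and vector valued functions componentwise. Two properties will be used often.
\begin{enumerate}
\item[(W1)] A smooth function of finitely many elements of $\W(\mu)$ is in $\W(\mu)$, and the chain rule holds.
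\item[(W2)] If $f_j\in\W(\mu)$ are uniformly bounded, and $f_j\to f$, $\partial_{Y_i}f_j\to g_i$ in $L^1(\mu)$, then $f\in\W(\mu)$ and $\partial_{Y_i}f=g_i$.
\end{enumerate}
The first follows from dominated convergence. The same argument, with a smooth truncation, shows that the approximations of $f$ can be bounded by $\|f\|_\infty+1$. A diagonal argument then gives the second.

We say that $\mu$ is a \emph{leaf with regular set $R$} if, up to a $\mu$-null set, $R$ is a countable union of Borel sets $E$ of the following kind: $E$ lies in a $k$-dimensional $C^1$ submanifold $\Sigma\subset\R^D$, and
\begin{equation}\label{eq:leaf}
\mu|_E\ll\Hm^k,\qquad Y_1(x),\dots,Y_k(x)\ \text{ is a basis of $T_x\Sigma$ for }x\in E .
\end{equation}
After subdividing, we may assume that $\mu|_E=\vartheta\,\Hm^k|_E$, with $\vartheta$ between two positive constants. Nothing is required of $\mu$ outside $R$. This section is devoted to the following statement.

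\begin{prop}\label{prop:leaf}
Let $\mu$ be a leaf with regular set $R$.
\begin{enumerate}
\item[(a)] If $f_j\in\W(\mu)$ and $\sup_j\big(\|f_j\|_\infty+\|\partial_Yf_j\|_{L^1(\mu)}\big)<\infty$, then a subsequence converges in $L^1(\mu|_R)$.
\item[(b)] Given $f\in\W(\mu)$, the sets $E\subset\Sigma$ can be chosen so that, on each $E$,
\[
f=\tilde f,\qquad \partial_{Y_i}f=d\tilde f(Y_i)\qquad\text{for some }\tilde f\in C^1(\Sigma).
\]
\end{enumerate}
\end{prop}

\subsection{An infinitesimal Poincar\'e inequality}
The first lemma is a form of the strong constancy lemma of \cite{Allard,DR}.

\begin{lemma}\label{lem:CZ}
Let $v_j$ converge weakly$^*$ to $0$ in $L^\infty(\R^k)$, and suppose that
\[
\partial_iv_j=\dv\sigma_{ij}+\tau_{ij},\qquad i=1,\dots,k,
\]
where $\sigma_{ij}$, $\tau_{ij}$ are measures with $\|\sigma_{ij}\|\to0$ and $\sup_j\|\tau_{ij}\|<\infty$. If all supports lie in a fixed ball, then $v_j\to0$ in $L^1$.
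\end{lemma}

\begin{proof}
Mollifying at a sufficiently small scale, depending on $j$, we may assume that all terms are smooth. For $G_\delta=(1-\delta^2\Delta)^{-1}$ we have
\[
v_j=G_\delta v_j-\sum_i\delta^2\partial_iG_\delta\dv\sigma_{ij}-\sum_i\delta^2\partial_iG_\delta\tau_{ij}.
\]
The first term tends to zero pointwise, since $G_\delta$ has an integrable kernel. The operators $\delta^2\partial_i\partial_{i'}G_\delta$ are Mikhlin multipliers, hence of weak type $(1,1)$, so the second term tends to zero in measure. The kernel of $\delta^2\partial_iG_\delta$ has $L^1$ norm $C\delta$. Therefore
\[
\limsup_j|\{|v_j|>\varepsilon\}|\le C\delta/\varepsilon\qquad\text{for all }\delta,\varepsilon>0 .
\]
So $v_j\to0$ in measure, and the uniform bounds give convergence in $L^1$.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $\mu$ be a leaf with regular set $R$. For $\mu$-a.e. $x_0\in R$, writing $B_\rho=B_\rho(x_0)$, the ratio $\rho^{-k}\mu(B_\rho)$ has a positive finite limit as $\rho\to0$, and the following holds. If $\rho_j\to0$, $f_j\in\W(\mu)$ is real and $|f_j|\le1$, then
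\[
\rho_j^{1-k}\int_{B_{2\rho_j}}|\partial_Yf_j|\dif\mu\to0\qquad\Longrightarrow\qquad \inf_{a\in\R}\fint_{B_{\rho_j}}|f_j-a|\dif\mu\to0 .
\]
\end{lemma}

\begin{proof}
Take $x_0\in E$ which is a Lebesgue point of $\mathbf 1_E$ and of the $Y_i$ with respect to $\mu$, and of $\vartheta\mathbf 1_E$ with respect to $\Hm^k|_\Sigma$. Rescale by $x\mapsto(x-x_0)/\rho_j$. Let $\mu_j$ be $\rho_j^{-k}$ times the image of $\mu$, and let $E_j$ and $Y_{ij}$ be the set $E$ and the function $Y_i$ in the new variable. We keep the name $f_j$, and balls are now centred at $0$. With $P=T_{x_0}\Sigma$,
\begin{equation}\label{eq:blow}
\mu_j\rightharpoonup\vartheta(x_0)\Hm^k|_P,\qquad \mu_j(B_2\setminus E_j)\to0,\qquad\int_{B_2}|Y_{ij}-Y_i(x_0)|\dif\mu_j\to0 .
\end{equation}
This gives the first assertion. By \eqref{eq:weak} and the hypothesis,
\[
\dv(f_jY_{ij}\mu_j)=g_{ij}\mu_j,\qquad\int_{B_2}|g_{ij}|\dif\mu_j\to0 .
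\]
It suffices to prove the conclusion along a subsequence. We may therefore assume that $f_j\mu_j\rightharpoonup f\,\vartheta(x_0)\Hm^k|_P$ in $B_2$. The derivatives of $f$ in the directions $Y_i(x_0)$ vanish, so $f$ equals a constant $a$ on $P\cap B_2$. Put $h_j=f_j-a$. Since $\dv(Y_{ij}\mu_j)=0$, we still have $\dv(h_jY_{ij}\mu_j)=g_{ij}\mu_j$.

Choose a linear map $\pi:\R^D\to\R^k$ with $\pi Y_i(x_0)=e_i$, and a nonnegative $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For large $j$, the map $\pi$ is injective on $E_j\cap B_2$, with uniformly Lipschitz inverse. Hence the measures
\[
v_j=\pi_\sharp(\chi h_j\mathbf 1_{E_j}\mu_j)
\]
have uniformly bounded densities. They converge weakly to zero, and $\|v_j\|_{L^1}=\int_{E_j}\chi|h_j|\dif\mu_j$. Testing against functions of the form $\chi\cdot(\varphi\circ\pi)$, we find $\partial_iv_j=\dv\sigma_{ij}+\tau_{ij}$ with
\[
\sigma_{ij}=\pi_\sharp\big(\chi h_j(\mathbf 1_{E_j}e_i-\pi Y_{ij})\mu_j\big),\qquad
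\tau_{ij}=\pi_\sharp\big((\chi g_{ij}+h_jY_{ij}\cdot\nabla\chi)\mu_j\big).
\]
By \eqref{eq:blow}, Lemma \ref{lem:CZ} applies. Thus $\int_{B_1\cap E_j}|h_j|\dif\mu_j\to0$, and the measure of $B_1\setminus E_j$ tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leaf}]
It is enough to consider real functions.

\step{1} For (a), normalize so that $|f_j|\le1$. Along a subsequence, $f_j\rightharpoonup f$ and $|f_j-f|\rightharpoonup h$ weakly$^*$ in $L^\infty(\mu)$, and $|\partial_Yf_j|\mu$ converges weakly to a finite measure $\sigma$. We must show that $h=0$ a.e. on $R$.

Let $x_0$ be as in Lemma \ref{lem:blow}. Discarding a null set, we may assume that $x_0$ is a Lebesgue point of $f$ and $h$, and that $\sigma(\overline{B}_{2\rho})=O(\rho^k)$. For each $\rho$ choose $j=j(\rho)$ so large that
\[
\int_{B_{2\rho}}|\partial_Yf_j|\dif\mu\le\sigma(\overline B_{2\rho})+\rho^k,\qquad
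\Big|\fint_{B_\rho}(f_j-f)\dif\mu\Big|+\Big|\fint_{B_\rho}(|f_j-f|-h)\dif\mu\Big|\le\rho .
\]
The lemma gives constants $a_\rho$ with $\fint_{B_\rho}|f_{j(\rho)}-a_\rho|\dif\mu\to0$. Comparing averages, $a_\rho\to f(x_0)$. It follows that $\fint_{B_\rho}|f_{j(\rho)}-f|\dif\mu\to0$, and so $h(x_0)=0$.

\step{2} For (b), let $x_0$ be as in the proof of Lemma \ref{lem:blow}, and also a Lebesgue point of $f$ and of each $\partial_{Y_i}f$. Choose a linear function $\ell$ with $\ell(Y_i(x_0))=\partial_{Y_i}f(x_0)$, and put
\[
w(x)=f(x)-f(x_0)-\ell(x-x_0).
\]
Then $\int_{B_{2\rho}}|\partial_Yw|\dif\mu=o(\rho^k)$. Let $c_\rho$ be a median of $w$ on $B_\rho$. By (W1), the lemma applies to the functions $\frac2\pi\arctan((w-c_\rho)/\rho)$. They have median zero, so the constants it provides tend to zero. Therefore
\[
\mu\big(B_\rho\cap\{|w-c_\rho|>\varepsilon\rho\}\big)=o(\rho^k)\qquad\text{for every }\varepsilon>0 .
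\]
Comparing the radii $\rho$ and $\rho/2$ gives $c_\rho-c_{\rho/2}=o(\rho)$. Since $c_\rho\to0$, summation over dyadic radii gives $c_\rho=o(\rho)$. Thus $f|_E$, as a function on $\Sigma$, has approximate differential $\ell$ at $x_0$. A function which is approximately differentiable a.e. on a set agrees with a $C^1$ function outside a subset of arbitrarily small measure \cite[3.1.16]{Federer}. The two differentials agree a.e. where the functions agree, and (b) follows.
\end{proof}

\section{Construction of the invariant tori}

In this section $\Phi$ is a Borel action of $\R^l$ on $K$ which preserves $\mu$. An action defined only almost everywhere, such as a Regular Lagrangian Flow, can be put in this form by changing each $\Phi^t$ on a null set \cite{Mackey62}. We fix a Borel map $x\mapsto\kappa_x$ which gives the ergodic decomposition of all invariant measures simultaneously \cite{Var}.

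The precise form of \eqref{eq:formal} is
\begin{equation}\label{eq:LD}
\Phi^t\in\W(\mu),\qquad\partial_{Y_i}\Phi^t=Y_i\circ\Phi^t,\qquad i=1,\dots,k .
\end{equation}
By (W1) and (W2), it implies that $f\circ\Phi^t\in\W(\mu)$ and
\begin{equation}\label{eq:LD2}
\partial_{Y_i}(f\circ\Phi^t)=(\partial_{Y_i}f)\circ\Phi^t\qquad\text{for all }f\in\W(\mu).
\end{equation}
Hence the set of $t$ satisfying \eqref{eq:LD} is stable under addition. It is also closed, by (W2) and the continuity of $t\mapsto g\circ\Phi^t$ in $L^1(\mu)$.

The main step takes place on a single leaf.

\begin{prop}\label{prop:key}
Let $\mu$ be a leaf with regular set $R$, and suppose that \eqref{eq:LD} holds for all $t$. Then for $\mu$-a.e. $x\in R$ the measure $\kappa_x$ is a quasi-periodic torus of dimension $r\le k$, with $\Theta\in W^{1,1}(\T^r)$ and
\begin{equation}\label{eq:tangent2}
\partial_{\theta_a}\Theta=\sum_{i=1}^kb_{ai}\,Y_i\circ\Theta\qquad\text{for some constants }b_{ai}\in\R .
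\end{equation}
\end{prop}

\begin{proof}
{\bf 1.} \emph{Discrete spectrum.} By \eqref{eq:LD} and the invariance of $\mu$, we have $\|\partial_{Y_i}\Phi^t\|_{L^1}=\|Y_i\|_{L^1}$. The maps $\Phi^t$ are uniformly bounded, so Proposition \ref{prop:leaf}(a) shows that they form a precompact subset of $L^2(\mu|_R)$. Put
\[
R^*=\bigcup_{s\in\mathbb Q^l}\Phi^{-s}(R).
\]
This set is invariant up to null sets. The distance between $\Phi^t$ and $\Phi^{t'}$ in $L^2(\Phi^{-s}(R))$ equals the distance between $\Phi^{t-s}$ and $\Phi^{t'-s}$ in $L^2(R)$. Exhausting $R^*$ by finite unions, we obtain precompactness in $L^2(\mu|_{R^*})$.

For $\lambda\in\R^l$ and $h\in L^1(\mu)$, the mean ergodic theorem defines the projection
\[
P_\lambda h=\lim_{T\to\infty}\fint_{[-T,T]^l}e^{-2\pi \mathrm i\lambda\cdot t}\,h\circ\Phi^t\dif t\qquad\text{in }L^1(\mu).
\]
Let $\iota:K\to\R^D$ be the inclusion, so that $\iota\circ\Phi^t=\Phi^t$. A vector whose orbit under a unitary representation of $\R^l$ is precompact is a sum of eigenvectors. Hence there is a countable subgroup $\Lambda\subset\R^l$ such that
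\begin{equation}\label{eq:expansion}
\iota=\sum_{\lambda\in\Lambda}P_\lambda\iota\qquad\text{in }L^2(\mu|_{R^*}).
\end{equation}
Applying (W2), first to Riemann sums and then to the limit in $T$, we also get
\begin{equation}\label{eq:eigen}
P_\lambda\iota\in\W(\mu),\qquad\partial_{Y_i}P_\lambda\iota=P_\lambda Y_i .
\end{equation}
Exhaust $\Lambda$ by increasing finite sets $\Lambda_N$, and apply Proposition \ref{prop:leaf}(b) to each of the maps
\[
Z_N=(P_\lambda\iota)_{\lambda\in\Lambda_N}.
\]

\step{2} \emph{Passage to a component.} For $\mu$-a.e. $x\in R$, the measure $\kappa=\kappa_x$ has the following properties. It satisfies $\kappa(R)>0$ and $Y_i\in L^1(\kappa)$. It gives no mass to the countably many null sets discarded in Step 1. Finally, along suitable subsequences, the limit \eqref{eq:expansion} and the limits defining $P_\lambda\iota$ and $P_\lambda Y_i$ for $\lambda\in\Lambda$ hold with $\kappa$ in place of $\mu$. Fix such a $\kappa$.

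The map $\iota$ generates the Borel $\sigma$-algebra, so \eqref{eq:expansion} shows that the ergodic system $(\Phi,\kappa)$ has pure point spectrum. Let $\Lambda_\kappa\subset\R^l$ be its countable group of eigenvalues. Let $G$ be the compact dual group, with characters $e_\lambda$, $\lambda\in\Lambda_\kappa$. By the Halmos--von Neumann theorem \cite{HvN,Mackey64}, the system is isomorphic to the action on $G$ by translations, through a continuous homomorphism $\R^l\to G$ with dense image. Denote the isomorphism by $\Theta:G\to K$. It is injective outside a null set and sends Haar measure to $\kappa$.

Write $y_i=Y_i\circ\Theta$. In terms of Fourier coefficients on $G$,
\[
(P_\lambda\iota)\circ\Theta=\widehat\Theta(\lambda)\,e_\lambda,\qquad(P_\lambda Y_i)\circ\Theta=\widehat y_i(\lambda)\,e_\lambda\qquad(\lambda\in\Lambda),
\]
where both right hand sides mean zero if $\lambda\notin\Lambda_\kappa$. By \eqref{eq:expansion}, each element of $G$ annihilating $\Lambda\cap\Lambda_\kappa$ is a period of $\Theta$, and so is zero. Thus $\Lambda_\kappa\subset\Lambda$. By \eqref{eq:eigen}, the functions $Z_N\circ\Theta$ and $(\partial_{Y_i}Z_N)\circ\Theta$ agree a.e. with the continuous functions
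\[
\psi_N=\big(\widehat\Theta(\lambda)\,e_\lambda\big)_{\lambda\in\Lambda_N},\qquad v_{i,N}=\big(\widehat y_i(\lambda)\,e_\lambda\big)_{\lambda\in\Lambda_N}.
\]

\step{3} \emph{The group is a torus.} The subspaces
\[
\Big\{\xi\in\R^k:\ \sum_i\xi_i\,\widehat y_i(\lambda)=0\ \text{ for all }\lambda\in\Lambda_N\Big\}
\]
decrease with $N$. A vector in their intersection satisfies $\sum_i\xi_iy_i=0$ a.e., and so vanishes because $\kappa(R)>0$. Hence there is $N_0$ such that, for $N\ge N_0$, the vectors $v_{1,N}(g),\dots,v_{k,N}(g)$ are independent over $\R$ at every $g\in G$.

Fix $N\ge N_0$. One of the sets $E\subset\Sigma$ associated with $Z_N$ has positive $\kappa$-measure. The corresponding $C^1$ map $\tilde Z_N$ has injective differential $\kappa$-a.e. on $E$. Shrinking $\Sigma$, we can make $\tilde Z_N$ an embedding and keep $\kappa(E\cap\Sigma)>0$. Its image is a $k$-dimensional $C^1$ submanifold $\Sigma_N$. Pulling back by $\Theta$, we obtain a Borel set $S_N\subset G$ of positive measure such that
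\begin{equation}\label{eq:chart}
\begin{gathered}
\psi_N\text{ is injective on }S_N,\qquad\psi_N(S_N)\subset\Sigma_N,\\
T_{\psi_N(g)}\Sigma_N=\operatorname{span}_\R\{v_{1,N}(g),\dots,v_{k,N}(g)\}\qquad\text{for }g\in S_N .
\end{gathered}
\end{equation}

Let $\Lambda'$ be the group generated by the finite set $\Lambda_N\cap\Lambda_\kappa$, and let $G'\subset G$ be its annihilator. Every element of $G'$ is a period of $\psi_N$. By \eqref{eq:chart}, the translates $S_N+g'$ with $g'\in G'$ are pairwise disjoint. They have the same positive measure, so $G'$ is finite. Equivalently, $\Lambda'$ has finite index in $\Lambda_\kappa$. The group $\Lambda_\kappa$ is therefore finitely generated, and it has no torsion. We conclude that $G=\T^r$ for some $r$, which proves \eqref{eq:QP}.

\step{4} \emph{The derivative of $\Theta$.} We can now write $e_\lambda(\theta)=e^{2\pi \mathrm i\,m(\lambda)\cdot\theta}$ with $m(\lambda)\in\mathbb Z^r$, and $\psi_N$ is a trigonometric polynomial. Since it maps $S_N$ into $\Sigma_N$, its partial derivatives at a density point $\theta\in S_N$ are tangent to $\Sigma_N$. Use \eqref{eq:chart} at this point and cancel the factors $e_\lambda(\theta)$. This gives real numbers $b_{ai}$ with
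\[
2\pi \mathrm i\,m_a(\lambda)\,\widehat\Theta(\lambda)=\sum_{i=1}^kb_{ai}\,\widehat y_i(\lambda)\qquad\text{for all }\lambda\in\Lambda_N\cap\Lambda_\kappa .
\]
The equations with $\lambda\in\Lambda_{N_0}$ determine the $b_{ai}$, which therefore do not depend on $N$. So the identity holds for every $\lambda\in\Lambda_\kappa$, and this is \eqref{eq:tangent2}. Its right hand side is integrable, so $\Theta\in W^{1,1}$.

If $r>k$, some nonzero $\xi\in\R^r$ satisfies $\sum_a\xi_ab_{ai}=0$ for all $i$. Then $\partial_\xi\Theta=0$, which contradicts the injectivity of $\Theta$ outside a null set.
\end{proof}

First integrals decompose the volume into leaves. This gives the following theorem, whose hypotheses are a rough version of the non-Hamiltonian integrability of \cite{Bog}.

\begin{thm}\label{thm:general}
Let $M\subset\R^D$ be a smooth $d$-dimensional manifold with a smooth positive measure, and let $\mu$ be the restriction of this measure to a compact set $K$. Let $Y_1,\dots,Y_k\in L^2(M;TM)$ be divergence free and vanish outside $K$. Let $F\in W^{1,2}_{loc}(M;\R^{d-k})$ satisfy $dF(Y_i)=0$ a.e. Suppose that $\Phi$ preserves $\mu$ and that, for every $t$, \eqref{eq:LD} holds and $F\circ\Phi^t=F$ $\mu$-a.e.

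Then the conclusion of Proposition \ref{prop:key} holds at almost every point of the set $R$ where the $Y_i$ are independent and $dF$ is onto. If $Y_i\in L^q$, then $\Theta\in W^{1,q}$.
\end{thm}

\begin{proof}
Disintegrate $\mu=\int\mu_c\dif(F_\sharp\mu)(c)$ over the values of $F$. We check that almost every $\mu_c$ satisfies the hypotheses of Proposition \ref{prop:key}.

For $\varphi\in C_c^\infty(M)$ and $\eta\in C_c^\infty(\R^{d-k})$, the function $\varphi\,\eta(F)$ is in $W^{1,2}$. It can therefore be used to test $\dv Y_i=0$. Since $dF(Y_i)=0$, we obtain $\int\eta(F)\,d\varphi(Y_i)\dif\mu=0$. Letting $\eta$ vary, and taking $\varphi$ in a countable $C^1$-dense family, we get $\dv(Y_i\mu_c)=0$ for a.e. $c$.

Up to a null set, $R$ is a countable union of Borel sets on each of which $F$ and $dF$ agree with a $C^1$ submersion and its differential. By the coarea formula, the restriction of a.e. $\mu_c$ to such a set is absolutely continuous with respect to $\Hm^k$ on a level of the submersion. The tangent space of this level is $\ker dF$, and the $Y_i$ form a basis of it. Thus $\mu_c$ is a leaf with regular set $R$.

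By uniqueness of the disintegration and Fubini's theorem, a.e. $\mu_c$ is invariant under $\Phi^t$ for a.e. $t$. These $t$ form a subgroup of full measure, so $\mu_c$ is invariant for all $t$. For $t\in\mathbb Q^l$, choose smooth approximations in \eqref{eq:LD} whose errors are summable in $L^1(\mu)$. They converge in $L^1(\mu_c)$ for a.e. $c$. Hence \eqref{eq:LD} holds for $\mu_c$ at rational times, and therefore at all times.

Proposition \ref{prop:key} now gives the conclusion $\mu_c$-a.e. on $R$, for a.e. $c$. To integrate in $c$, we note that the set where it holds is analytic, hence measurable. Indeed, \eqref{eq:QP} and \eqref{eq:tangent2} are Borel conditions on $(x,A,b,\Theta)$ with $\Theta\in W^{1,1}(\T^r)$, since rational times suffice. Given \eqref{eq:QP}, injectivity outside a null set means that the Fourier support of $\Theta$ generates $\mathbb Z^r$, which is also a Borel condition.

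The last assertion follows from \eqref{eq:tangent2}, because $Y_i\in L^q(\kappa_x)$ for a.e. $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} and {\rm(ii)}]
Let $\chi\in C_c^\infty(\R)$ equal $1$ on an arbitrarily large interval, and put
\[
K=H^{-1}(\operatorname{supp}\chi),\qquad Y_i=\chi(H)X_{F_i}.
\]
By \eqref{eq:inv}, the $Y_i$ are divergence free for the Liouville measure and $dF(Y_i)=0$. Since $H$ is constant on almost every ergodic component, it is enough to treat the components on which $\chi(H)=1$. We apply Theorem \ref{thm:general} with $k=n$.

\step{1} In case (i), the flow $\Phi^t$ of $H$ is locally bi-Lipschitz. It is symplectic a.e., as one sees by smoothing $H$ with bounded second derivatives and using the weak continuity of pull-backs. The identity
\[
f\circ\Phi^t-f=\int_0^tdf(X_H)\circ\Phi^s\dif s
\]
extends by density to $f\in W^{1,2}_{loc}$, and gives $F\circ\Phi^t=F$. Differentiating this relation and using that $D\Phi^t$ is symplectic, we obtain $D\Phi^t\,Y_i=Y_i\circ\Phi^t$ a.e. A Lipschitz map has smooth approximations whose gradients are bounded and converge a.e., so \eqref{eq:LD} holds. Theorem \ref{thm:general} now gives all of (i) except the statement for $q>n-1$.

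For that statement, we first show that $\Theta$ is continuous. This is clear if $r\le1$. Otherwise write $At=t\nu$; density implies $\nu_r\ne0$. Since $q>r-1$, for a.e. $c$ the map $\Theta(\cdot,c)\in W^{1,q}(\T^{r-1})$ has a continuous representative. By Fubini's theorem we can choose $c$ so that also
\[
\Theta\big((\theta',c)+t\nu\big)=\Phi^t(\Theta(\theta',c))\qquad\text{for a.e. }(\theta',t).
\]
The right hand side is continuous, and $(\theta',t)\mapsto(\theta',c)+t\nu$ is a covering of $\T^r$. Thus $\Theta$ has a continuous representative, for which \eqref{eq:QP} holds everywhere.

If $\Theta(\theta)=\Theta(\bar\theta)$, then \eqref{eq:QP} and the density of $\R\nu$ show that $\theta-\bar\theta$ is a period of $\Theta$. Hence $\theta=\bar\theta$. Almost every $x$ lies in $\operatorname{supp}\kappa_x=\Theta(\T^r)$, and this set is then its orbit closure.

\step{2} In case (ii), the fields $Y_i$ are compactly supported and belong to $W^{1,2}\cap L^\infty$. Differentiating \eqref{eq:inv} gives $[Y_i,Y_j]=0$ a.e. We now use \cite[Theorem 1.1]{BT}: bounded $W^{1,2}_{loc}$ vector fields on $\R^d$ with bounded divergence and vanishing bracket have commuting Regular Lagrangian Flows. Thus
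\[
\Phi^t=\Phi^{t_1}_{Y_1}\circ\dots\circ\Phi^{t_n}_{Y_n}
\]
is a volume preserving action of $\R^n$, and it preserves $F$ as in Step 1. Where $\chi(H)=1$, it is the joint flow of the $X_{F_i}$.

Test the identity $\Phi^t\circ\Phi^s_{Y_i}=\Phi^s_{Y_i}\circ\Phi^t$ against a smooth function and differentiate at $s=0$. This gives $(Y_i\cdot\nabla)\Phi^t=Y_i\circ\Phi^t$ in distributions, as in \cite{CT}. The commutator lemma \cite[Lemma II.1]{DL} states that, for $Y\in W^{1,q}_{loc}$ with $q<\infty$ and $f\in L^\infty_{loc}$,
\begin{equation}\label{eq:DL}
Y\cdot\nabla f_\varepsilon-(Y\cdot\nabla f)_\varepsilon\to0\qquad\text{in }L^q_{loc},
\end{equation}
where the subscript denotes mollification. So the mollifications of $\Phi^t$ verify \eqref{eq:LD}. Theorem \ref{thm:general} applies both to $\Phi$ and to the flow of $Y_1$, and the parametrizations are Lipschitz.

Consider a generic component of the joint action. By \eqref{eq:QP} at rational times and continuity, $s\mapsto\Theta(\theta+sAe_i)$ is the trajectory of $Y_i$ from $\Theta(\theta)$, for a.e. $\theta$. Hence $D\Theta\,Ae_i=Y_i\circ\Theta$ a.e. These $n$ vectors are independent on a set of positive measure, so $r=n$.
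\end{proof}

\section{Steady Euler flows with bounded vorticity}

We first prove \eqref{eq:LD} for a class of fields which need not be Lipschitz. The short time Sobolev regularity of their flows is known \cite{BN,ANS}. We combine it with the computation in \cite[Section 2]{BT}. In this section $\mu$ is Lebesgue measure on a flat torus, and $\W=\W(\mu)$ is defined by a single field $Y$.

\begin{lemma}\label{lem:exp}
Let $X,Y$ be divergence free fields on a flat torus, with $(X\cdot\nabla)Y=(Y\cdot\nabla)X$ in distributions. Suppose that $Y$ is bounded, $X$ is log-Lipschitz, and $\exp(2\delta|DX|)\in L^1$ for some $\delta>0$. Then the flow $\Phi^t$ of $X$ satisfies \eqref{eq:LD} for all $t$. For $|t|\le\delta$ it belongs to $W^{1,2}$, and $D\Phi^t\,Y=Y\circ\Phi^t$ a.e.
\end{lemma}

\begin{proof}
Let $\Phi_\varepsilon^t$ be the flow of the mollified field $X_\varepsilon$. These maps preserve volume and converge uniformly to $\Phi^t$, so $Y_\varepsilon\circ\Phi^t_\varepsilon\to Y\circ\Phi^t$ in $L^1$. We have $\|X_\varepsilon-X\|_{L^4}=O(\varepsilon)$ and $\|DY_\varepsilon\|_{L^4}=o(1/\varepsilon)$. Together with \eqref{eq:DL}, this gives
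\[
C_\varepsilon:=DX_\varepsilon\,Y_\varepsilon-DY_\varepsilon\,X_\varepsilon\to0\qquad\text{in }L^2 .
\]
Fix $0<t\le\delta$; negative times are symmetric. Put $J_\varepsilon=\exp\int_0^t|DX_\varepsilon|\circ\Phi_\varepsilon^s\dif s$. Then $|D\Phi^t_\varepsilon|\le J_\varepsilon$, and Jensen's inequality gives $\int J_\varepsilon^2\le\int\exp(2\delta|DX|)$. The difference $e^t=D\Phi_\varepsilon^t\,Y_\varepsilon-Y_\varepsilon\circ\Phi_\varepsilon^t$ solves
\[
\partial_te^t=DX_\varepsilon(\Phi^t_\varepsilon)\,e^t+C_\varepsilon\circ\Phi_\varepsilon^t,\qquad e^0=0 .
\]
Therefore $\|e^t\|_{L^1}\le t\,\|J_\varepsilon\|_{L^2}\|C_\varepsilon\|_{L^2}\to0$. Since also $D\Phi^t_\varepsilon(Y-Y_\varepsilon)\to0$ in $L^1$, we conclude that $D\Phi_\varepsilon^t\,Y\to Y\circ\Phi^t$ in $L^1$. This proves both assertions for $|t|\le\delta$, and \eqref{eq:LD} extends to all times by addition.
\end{proof}

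We need two more published results.

The \emph{superposition principle} \cite{AC} implies the following. If $Y$ is a bounded Borel field and $\nu$ is a finite measure with $\dv(Y\nu)=0$, then there is a measure $\eta$ on Lipschitz curves $\gamma$ defined on $\R$, concentrated on solutions of $\dot\gamma=Y(\gamma)$, such that $\gamma(s)$ has law $\nu$ for every $s$.

The \emph{structure theorem for planar level sets} \cite[Theorem 2.5]{ABC} concerns a compactly supported Lipschitz function $b$ on $\R^2$. For a.e. $c$, each connected component of $\{b=c\}$ is a point or a simple closed curve of finite length. Each such curve has an arc length parametrization $\Gamma$ with $\dot\Gamma=(\nabla^\perp b/|\nabla b|)\circ\Gamma$ a.e.

\begin{proof}[Proof of Theorem \ref{thm:euler}]
{\bf 1.} \emph{Reductions.} By elliptic regularity, $u$ is locally log-Lipschitz and $Du$ is locally in $BMO$. In particular $B$ is locally Lipschitz. Let $\chi\in C_c^\infty((c_0,c_1))$ equal $1$ on an open interval $I$, and put
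\[
X=\chi(B)u,\qquad Y=\chi(B)\omega,\qquad V=B^{-1}(I).
\]
It suffices to prove the theorem in $V$. The fields have compact support in $U$, so we can regard them as fields on a flat torus. They are divergence free, and $X\times Y=\chi(B)^2\nabla B$ is curl free. By the John--Nirenberg inequality, Lemma \ref{lem:exp} applies to the pairs $(X,Y)$ and $(X,X)$. The flow $\Phi^t$ of $X$ is continuous, and it preserves volume and $B$.

Let $R$ be the set of points of $V$ at which $B$ is differentiable and $\nabla B=u\times\omega\ne0$. We claim that
\begin{equation}\label{eq:Rdiv}
R\text{ is invariant up to null sets},\qquad\dv(\mathbf 1_RY)=0 .
\end{equation}
On $N=\{X\ne0,\ X\times Y=0\}$ write $Y=\alpha X$, and set $\alpha=0$ elsewhere. For small $t$, the matrix $D\Phi^t$ transports both $X$ and $Y$. Since $\{X=0\}$ is invariant, it follows that $N$ and $\alpha$ are invariant, and hence so is $R$. Invariance gives $\dv(\mathbf 1_V\alpha X)=0$, after truncating $\alpha$ and using $|\alpha X|\le|Y|$. Also $\dv(\mathbf 1_VY)=0$, because $Y\cdot\nabla B=0$. Finally $\omega=0$ a.e. on $\{u=0\}$, so $\mathbf 1_RY=\mathbf 1_VY-\mathbf 1_V\alpha X$. This proves \eqref{eq:Rdiv}.

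\step{2} \emph{Lipschitz leaves.} Apply the superposition principle to $Y$ and $\nu=\mu|_R$. If $f\in\W$ and $s<s'$, approximation by smooth functions gives
\begin{equation}\label{eq:along}
f(\gamma(s'))-f(\gamma(s))=\int_s^{s'}(\partial_Yf)\circ\gamma\qquad\text{for $\eta$-a.e. }\gamma .
\end{equation}
To each curve associate the continuous map
\[
\Psi(t,s)=\Phi^t(\gamma(s)),\qquad(t,s)\in\R^2 .
\]
Use \eqref{eq:along} with $f=\Phi^t$, together with \eqref{eq:LD}, \eqref{eq:Rdiv} and Fubini's theorem. For $\eta$-a.e. $\gamma$, we find that $\Psi$ is Lipschitz and takes values in a level $\{B=c\}$ with $c\in I$. Moreover $\partial_t\Psi=u\circ\Psi$ everywhere, and at a.e. point of $\R^2$
\begin{equation}\label{eq:good}
\Psi\text{ is differentiable},\qquad\partial_s\Psi=\omega\circ\Psi,\qquad\Psi\in R .
\end{equation}
Since $\gamma(0)$ has law $\mu|_R$, it is enough to show that $\eta$-a.e. $\Psi$ induces an embedded torus. By the coarea formula, $B_\sharp(\mu|_R)$ is absolutely continuous. We are therefore free to discard a Lebesgue null set of levels $c$.

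\step{3} \emph{There are no stagnation points on a leaf.} Test the equation $\curl(u\times\omega)=0$ with $\varphi u$, where $\varphi\in C_c^\infty(U)$. Since $Du-Du^T$ annihilates $\omega$, the result is
\[
\omega\cdot\nabla|u|^2=\dv\big((u\cdot\omega)u\big).
\]
Multiplication by $\chi(B)^3$ gives $Y\cdot\nabla|X|^2=X\cdot\nabla h$, where $h=X\cdot Y$ is bounded. Consider the continuous functions $E_T=\fint_0^T|X|^2\circ\Phi^t\dif t$. By \eqref{eq:LD2}, and by \eqref{eq:DL} applied to $X$ and $h$,
\[
\partial_YE_T=\fint_0^T(X\cdot\nabla h)\circ\Phi^t\dif t=\frac{h\circ\Phi^T-h}{T}.
\]
By \eqref{eq:along}, for $\eta$-a.e. $\gamma$ and every integer $T\ge1$, the function $E_T\circ\gamma$ has Lipschitz constant at most $2\|h\|_\infty/T$.

If $u(\Psi(t,s))=0$ at some point, then $\gamma(s)$ is a fixed point of the flow. So $E_T(\gamma(s))=0$ for all $T$, and $E_T(\gamma(0))\to0$. But Birkhoff's theorem gives $\lim E_T>0$ a.e. on $\{X\ne0\}$. Hence $u\circ\Psi$ has no zeros, for $\eta$-a.e. $\gamma$.

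\step{4} \emph{Self-intersections are periods.} By the coarea formula, for a.e. coordinate plane $\Pi=\{x_j=a\}$, property \eqref{eq:good} holds $\Hm^1$-a.e. on $\Psi^{-1}(\Pi)$. By Fubini's theorem we can fix, in each of the three directions, a countable dense family of planes for which this is true for $\eta$-a.e. $\gamma$. Cover each $\Pi\cap U$ by countably many discs compactly contained in $U$. Extend $B$ from each disc to a compactly supported Lipschitz function $b$ on $\R^2$, and discard all levels which are exceptional for one of these functions.

For the remaining curves we claim that
\begin{equation}\label{eq:period}
\Psi(p_1)=\Psi(p_2)\qquad\Longrightarrow\qquad\Psi(p_1+\cdot)=\Psi(p_2+\cdot).
\end{equation}
Put $\Psi_i=\Psi(p_i+\cdot)$. The set of $s$ with $\Psi_1(\cdot,s)=\Psi_2(\cdot,s)$ is closed. It contains $0$, because streamlines are unique. We show that it is open.

Let $s_0$ belong to it. By Step 3, the common streamline crosses one of the chosen planes $\Pi=\{x_j=a\}$ transversally, at some time $t_0$. Since $u$ is continuous, there are Lipschitz functions $\tau_i$, defined near $s_0$, such that $\tau_i(s_0)=t_0$ and
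\[
z_i(s):=\Psi_i(\tau_i(s),s)\in\Pi .
\]
By the choice of $\Pi$, for a.e. $s$ we have $z_i(s)\in R$ and
\begin{equation}\label{eq:section}
\dot\tau_i=-\frac{\omega_j}{u_j}(z_i),\qquad
\dot z_i=\Big(\omega-\frac{\omega_j}{u_j}\,u\Big)(z_i)=-\frac{e_j\times\nabla B}{u_j}(z_i)\ne0 .
\end{equation}
Near $s_0$ both curves lie in one disc, and in the same component of $\{b=c\}$. This component is not a point. Let $\Gamma$ be its arc length parametrization, with the convention $\nabla^\perp b=e_j\times\nabla b$.

Write $z_i=\Gamma\circ\ell_i$, with $\ell_i$ continuous and $\ell_i(s_0)=0$. The function $\ell_i$ is Lipschitz, since its increments are bounded by the length of the corresponding arcs of $z_i$. Also $|\dot\ell_i|\ge|\dot z_i|>0$ a.e., so preimages of null sets under $\ell_i$ are null and the chain rule applies. From \eqref{eq:section},
\[
\dot\ell_i=-\frac{|\nabla b|}{u_j}\circ\Gamma(\ell_i)\qquad\text{a.e.}
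\]
Here $u_j$ has constant sign. Thus $\ell_i$ is strictly monotone, and a change of variables gives
\[
s-s_0=-\int_0^{\ell_i(s)}\frac{u_j}{|\nabla b|}\circ\Gamma(\ell)\dif\ell .
\]
The right hand side is strictly monotone in the upper limit, so $\ell_1=\ell_2$. Then $z_1=z_2$, and $\tau_1=\tau_2$ by \eqref{eq:section}. Uniqueness of streamlines yields $\Psi_1(\cdot,s)=\Psi_2(\cdot,s)$ for $s$ near $s_0$. This proves \eqref{eq:period}.

\step{5} \emph{The leaves close up.} Let $L\subset\R^2$ be the group of periods of $\Psi$. It is closed, and it contains no line because $D\Psi$ has rank two a.e. Hence it is discrete. By \eqref{eq:period}, $\Psi$ is injective on $\R^2/L$. By \eqref{eq:good}, its Jacobian is $|\nabla B|\circ\Psi>0$ a.e. The area formula gives
\[
|\R^2/L|\le\int_{R\cap\{B=c\}}\frac{\dif\Hm^2}{|\nabla B|}.
\]
By the coarea formula, the integral in $c$ of the right hand side is $|R|<\infty$. So $\R^2/L$ has finite area for a.e. $c$, and $L$ is a lattice.
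\end{proof}

\section{Leaves of genus two for $1\le p<2$}

The following proposition proves Theorem \ref{thm:main}(iii).

\begin{prop}
For every $n\ge2$ there is a locally Lipschitz map $F:\R^{2n}\to\R^n$, of class $W^{2,p}_{loc}$ for all $p<2$, with the following properties. The function $H=F_1$ is proper, \eqref{eq:inv} holds a.e., and $R$ is an open set of full measure. For a.e. $x$ in a nonempty open set, the ergodic component of $x$ under the Regular Lagrangian Flow of $X_H$ admits no continuous parametrization satisfying \eqref{eq:QP}.
\end{prop}

\begin{proof}
First let $n=2$. Identify $\R^4$ with $\mathbb C^2$, with its standard symplectic form, and define
\[
Q(z,w)=\Big(\frac{z^2}{\sqrt2\,|z|},\,w\Big),\qquad Q(0,w)=(0,w).
\]
This map doubles the argument of $z$ and divides its modulus by $\sqrt2$. It is proper and Lipschitz, and it is a local symplectic diffeomorphism outside $\{z=0\}$. Since $|D^2Q|\le C/|z|$, it belongs to $W^{2,p}_{loc}$ for all $p<2$.

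On the target, use the affine unitary coordinates
\[
\zeta_1=\frac{z+w}{\sqrt2}+\frac12,\qquad\zeta_2=\frac{z-w}{\sqrt2}+\frac12,\qquad\text{so that}\quad\sqrt2\,z=\zeta_1+\zeta_2-1 .
\]
Put $H_0=(|\zeta_1|^2+\sqrt2\,|\zeta_2|^2)/2$, and define
\[
H=F_1=H_0\circ Q,\qquad F_2=|\zeta_2|^2\circ Q .
\]
These functions have the stated regularity and Poisson commute a.e. Their differentials are independent on the open set where $z\ne0$ and $(\zeta_1\zeta_2)\circ Q\ne0$, which has full measure. Almost every trajectory of the Regular Lagrangian Flow spends zero time in $\{z=0\}$. Therefore $Q\circ\Phi^t=\Phi_0^t\circ Q$ a.e., where $\Phi_0^t$ is the flow of $H_0$.

Consider the tori
\[
T_{a,b}=\{|\zeta_1|=a,\ |\zeta_2|=b\},\qquad|a-b|<1<a+b .
\]
The numbers $a,b,1$ are the sides of a nondegenerate triangle. Hence the function $z$ has exactly two zeros on $T_{a,b}$, and it is a local diffeomorphism near each of them. The level $Q^{-1}(T_{a,b})$ of $F$ is thus a double cover of a torus with two branch points, that is, a surface of genus two. These levels fill an open set.

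Take a generic ergodic component in this set, and suppose that it has a continuous parametrization $\Theta$. The functions $\zeta_j\circ Q\circ\Theta$ are continuous eigenfunctions of a minimal linear flow, so they are constant multiples of characters. Their frequencies have ratio $\sqrt2$, so the two characters are independent. It follows that $Q\circ\Theta:\T^r\to T_{a,b}$ is an affine surjection, and it has continuous local sections. Composing one of them with $\Theta$, we obtain a continuous right inverse of $Q$ on a neighbourhood in $T_{a,b}$ of a zero of $z$.

Along a small loop around this zero, $z$ has winding number $\pm1$. The right inverse lifts the loop to a closed curve avoiding $\{z=0\}$. Along such a curve $z\circ Q$ has even winding number, a contradiction.

For $n>2$, take additional coordinates $\zeta_3,\dots,\zeta_n$, put $F_j=|\zeta_j|^2$ for $j\ge3$, and add these functions to $H$. The same contradiction follows after projection to the first two complex coordinates.
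\end{proof}

The example also explains why Theorem \ref{thm:main}(i) describes orbits and not whole levels. Compose the pair $(F_1,F_2)$ on $\R^4$ with a smooth compactly supported map which is the identity on a large ball, and regard the result as a pair of functions on a large torus $\T^4$. On $\T^4\times S^2$, let $H=F_3$ be the height function of the sphere. Then $H$ is smooth and (i) applies, while an open family of levels of $F$ consists of products of a circle with a surface of genus two.

\end{document}
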